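\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\bbm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Hom}{\operatorname{Hom}}
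\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nord}{\mbox{\scriptsize ${\circ\atop\circ}$}}

\begin{document}

\title[MOSVA modules over Riemannian manifolds and symmetric spaces]{Modules for meromorphic open-string vertex algebras over Riemannian manifolds and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modules for Huang's meromorphic open-string vertex algebra of a Riemannian manifold. For an arbitrary connected manifold, we give an explicit model for every irreducible module of Fock type. Over a locally symmetric space of any dimension and rank, the irreducible modules satisfying the covariant derivative condition are generated by local joint eigenfunctions, and we classify the lowest weight modules built from finitely many of them by means of determinantal ideals. In rank one, which includes all curved space forms, we list the indecomposable modules and compute the graded dimensions of the irreducible ones. This extends Qi's classification for surfaces. Conversely, a non-flat manifold on which parallel tensors act on all local Laplace eigenfunctions by scalars is locally symmetric of rank one.
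\end{abstract}

\maketitle

\section{Introduction}

A meromorphic open-string vertex algebra (MOSVA) is an analogue of a vertex algebra whose vertex operators are associative but need not commute. Huang introduced the notion in \cite{H1}. In \cite{H2} he attached to every Riemannian manifold $M$ a MOSVA $V$, together with modules generated by smooth functions. The modules generated by eigenfunctions of the Laplace--Beltrami operator $\Delta$ are the starting point of his approach to the nonlinear $\sigma$-model.

Qi \cite{Q1} determined these modules for complete orientable surfaces of constant curvature $K\neq0$. He also classified a class $\mathscr C$ of lowest weight modules of finite length. They are sums of Jordan-block modules at generic eigenvalues, and are completely reducible at the eigenvalues $Kj(j+1)$, $j\in\N$. In \cite{Q2} he proved that, on space forms of every dimension, the algebra $\Pi$ of parallel tensors acts on an eigenfunction by scalars. The modules in higher dimensions were left open there, pending a combinatorial conjecture. The recent papers \cite{FHQ,FQ} extend the constructions to fermions and to Courant algebroids. To our knowledge, surfaces remain the only curved case in which a classification is known.

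This paper removes the restrictions on dimension, orientability and completeness. Constant curvature is replaced by $\nabla R=0$ in the classification of class $\mathscr C$, and is dropped altogether in the construction of the irreducible modules. Section 2 fixes the notation, and the remaining sections contain the following results.

In Section 3, $M$ is arbitrary. We embed the category of holonomy-equivariant modules for the tensor algebra of a tangent space into the category of $V$-modules, preserving all submodule lattices (Theorem \ref{embedding}). This gives an explicit model and a character formula for every irreducible module of Fock type (Theorem \ref{lowest}). Fock type is a condition on the lowest weight space. It holds for Huang's modules, and it is used tacitly in \cite{Q1}, where the vertex operators on an arbitrary module are expanded in normal-ordered modes.

In Section 4, $M$ is locally symmetric of any rank. We show that the irreducible modules satisfying the covariant derivative condition are generated by local joint eigenfunctions, and we classify the modules of class $\mathscr C$ (Theorem \ref{main}). The answer involves a determinantal ideal $J_\chi$ for each eigencharacter $\chi$. For connected holonomy and no flat factor, we determine exactly when $J_\chi=0$. We also prove complete reducibility for all global joint eigenfunctions on compact simply connected symmetric spaces. For the other special characters in rank at least two we have generators of $J_\chi$, but no closed formula.

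In Section 5, we make the classification explicit for all eigenvalues in rank one (Theorem \ref{rankone}). On a space form of dimension $n$, the special eigenvalues are $Kj(j+n-1)$, as expected in \cite{Q2}. The quaternionic and octonionic geometries have further special eigenvalues, which do not belong to the spectrum of the compact model.

In Section 6, we show that two hypotheses are sharp. Among non-flat manifolds, the scalar action of $\Pi$ on eigenfunctions characterizes the locally symmetric spaces of rank one (Theorem \ref{converse}). Without the Fock type condition, complete reducibility fails at every eigenvalue (Proposition \ref{counter}).

Several ideas are borrowed. The proof of Theorem \ref{embedding} is in the spirit of the duality theorems of Dong--Li--Mason \cite{DLM} and Kac--Radul \cite{KR}, and it treats mode indices as polynomial variables, as in \cite[Section 5.3]{Q1}. Recovering a module from its invariant vectors goes back to Harish-Chandra and Lepowsky--McCollum \cite{LM}. We also use the work of Kostant and Johnson--Wallach on spherical principal series, and a theorem of Szab\'o.

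\section{Previously known results}

\subsection{The MOSVA of a Riemannian manifold}

Let $M$ be a connected Riemannian manifold of dimension $n\geq2$. Fix $p\in M$ and $l\in\C^\times$. Put $E=T_pM\otimes_\R\C$, with the bilinear form $(\cdot,\cdot)$ and a real orthonormal basis $e_1,\dots,e_n$. Let $H\subset O(n)$ be the closure of the holonomy group at $p$. The algebra of parallel tensors is $\Pi=T(E)^H$. It contains $\theta=\sum_ie_i\otimes e_i$.

All representations of $H$ are locally finite and continuous. We write $\Av$ for averaging over $H$, and $N_\tau$ for the isotypic component of type $\tau$ in $N$.

Let $\widehat E_-=E\otimes t^{-1}\C[t^{-1}]$, where $E\otimes t^{-m}$ has weight $m$. Let $N$ be a $T(E)$-module. For $a\in E$ and $m>0$, define operators on $T(\widehat E_-)\otimes N$ as follows: $a(-m)$ is left multiplication by $a\otimes t^{-m}$; $a(m)$ is the derivation sending $b\otimes t^{-k}$ to $lm(a,b)\delta_{mk}$; and $a(0)$ acts on $N$. For $X=a_1\otimes\cdots\otimes a_r$ and $\bk\in\Z^r$, put
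\[
X[\bk]=\nord a_1(k_1)\cdots a_r(k_r)\nord ,
\]
and extend linearly in $X$. Normal ordering puts negative modes on the left, positive modes in the middle and zero modes on the right, keeping the order within each group. For $\bbm\in\Z_+^r$ and $|\bbm|=\sum m_i$, set
\begin{equation}\label{Y}
Y(X[-\bbm]\one,x)=\sum_{\bk\in\Z^r}\prod_{i=1}^r\binom{-k_i-1}{m_i-1}X[\bk]\,x^{-\sum k_i-|\bbm|}.
\end{equation}
Taking $N=\C$ with $E$ acting by zero gives a MOSVA structure on $T(\widehat E_-)$ \cite{H1}. The MOSVA of $M$ is the subalgebra
\[
V=T(\widehat E_-)^H
\]
(see \cite{H2}, and \cite[Section 3.4]{Q1} for general $l$). It is spanned by the vectors $X[-\bbm]\one$ with $X\in\Pi$ homogeneous.

\subsection{Modules}

A $V$-module is a $\C$-graded space $W=\coprod W_{[m]}$, with real parts of weights bounded below, and a linear map $v\mapsto Y_W(v,x)=\sum v_kx^{-k-1}$. We require that $v_k$ have weight $\operatorname{wt}v-k-1$, that $Y_W(\one,x)=1$, and that $Y_W(D_Vv,x)=\frac d{dx}Y_W(v,x)$, where $D_V$ is the translation operator of $V$. We also require weak associativity: for $u\in V$ and $w\in W$ there is $s\in\N$ such that, for all $v\in V$,
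\[
(x_0+x_2)^sY_W(u,x_0+x_2)Y_W(v,x_2)w=(x_0+x_2)^sY_W(Y(u,x_0)v,x_2)w.
\]
As in \cite{FHQ,FQ}, we do not ask for a translation operator on $W$; see Remark \ref{noD}. Submodules are graded and homomorphisms preserve weights. The weight-preserving mode of $v$ is denoted by $o(v)$. A module is \emph{grading-restricted} if its weight spaces are finite-dimensional.

Formula \eqref{Y} makes $T(\widehat E_-)\otimes N$ a module \cite[Section 6]{H1}. Weak associativity comes from Wick's formula for the fields $a(x)=\sum a(k)x^{-k-1}$:
\begin{equation}\label{wick}
\nord\prod_ia_i(x_i)\nord\;\nord\prod_jb_j(y_j)\nord
=\sum\prod_{(i,j)}\frac{l(a_i,b_j)}{(x_i-y_j)^2}\;\nord\text{unmatched fields}\nord .
\end{equation}
The sum is over partial matchings between the two groups, and the unmatched fields keep their order.

The next fact uses only weak associativity; see \cite[Propositions 4.5.6, 4.5.7]{LL} and \cite[Section 4.3]{Q1}.

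\begin{lemma}\label{span}
The submodule generated by a graded subspace $\Phi$ of a module is spanned by the vectors $v_kw$ with $v\in V$, $k\in\Z$ and $w\in\Phi$.
\end{lemma}

\subsection{Modules generated by smooth functions}

For $X\in\Pi\cap E^{\otimes r}$, put $\psi(X)f=(\nabla^rf)(X)$. Then $\psi$ is an algebra homomorphism from $\Pi$ to the differential operators on $M$ \cite{H2}, and $\psi(\theta)=\Delta$. We omit the inessential factor $(\sqrt{-1})^r$, as in \cite{Q2}. For an open set $U$ and $f\in C^\infty(U)$, Huang's module $V_U(l,f)$ is the $V$-submodule generated by $1\otimes1\otimes f$ in
\[
T(\widehat E_-)\otimes\big(T(E)\otimes_\Pi C^\infty(U)\big).
\]
We fix $\mu\in\C$ and give $f$ weight $\mu$. We say that $f$ has eigenvalue $\lambda$ if $-\Delta f=\lambda f$.

\section{Modules over an arbitrary Riemannian manifold}

\subsection{Fock modules}

An \emph{equivariant module} is a $T(E)$-module $N$ with an action of $H$ such that $h(aw)=(ha)(hw)$ for $h\in H$, $a\in E$ and $w\in N$. Let $\cS=S(\widehat E_-)$ be the symmetric algebra. The operators $a(k)$ descend to $\cS\otimes N$, which is therefore a $V$-module. The action of $V$ commutes with $H$, so
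\[
F(N)=(\cS\otimes N)^H
\]
is a $V$-module. We grade it by $\mu$ plus the weight in $\cS$. Thus $F(N)_{[\mu]}=N^H$.

Let $\cS_{\leq s}$ be the sum of the weight spaces of $\cS$ of weight at most $s$. Every $\xi\in\Hom(\cS_{\leq s},\cS)\otimes T(E)$ defines a map $\cS_{\leq s}\otimes N\to\cS\otimes N$.

\begin{lemma}\label{density}
If $\xi$ is $H$-invariant, this map is the restriction of a finite sum of modes of elements of $V$.
\end{lemma}

\begin{proof}
Fix $X\in\Pi\cap E^{\otimes r}$ and $c\in\Z$. Let $Z$ be the set of $\bk\in\Z^r$ whose entries sum to $c$ and whose positive entries sum to at most $s$. This set is finite. By \eqref{Y}, the coefficient of $x^{-c-|\bbm|}$ in $Y(X[-\bbm]\one,x)$ acts on $\cS_{\leq s}\otimes N$ as
\[
\sum_{\bk\in Z}\prod_i\binom{-k_i-1}{m_i-1}X[\bk].
\]
As $\bbm$ varies, the products of binomial coefficients form a basis of the polynomials in $\bk$. By interpolation on $Z$, each individual $X[\bk]$ agrees on $\cS_{\leq s}\otimes N$ with a linear combination of modes.

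Since $l\neq0$, the operators $a(k)$ with $k\ne0$ generate all polynomial differential operators on $\cS$. Every linear map $\cS_{\leq s}\to\cS$ is the restriction of such an operator. Hence the maps $X\mapsto X[\bk]$ together give an $H$-equivariant surjection
\[
\bigoplus_{r\geq0}\bigoplus_{\bk\in\Z^r}E^{\otimes r}\longrightarrow\Hom(\cS_{\leq s},\cS)\otimes T(E).
\]
As $H$ is compact, it is surjective on invariants. So $\xi$ is a sum of operators $X[\bk]$ with $X\in\Pi$.
\end{proof}

\begin{thm}\label{embedding}
The functor $F$ is exact and fully faithful. The map $N'\mapsto F(N')$ is a bijection from the equivariant submodules of $N$ to the $V$-submodules of $F(N)$. The module $F(N)$ is grading-restricted if and only if every $N_\tau$ is finite-dimensional.
\end{thm}

\begin{proof}
Exactness follows from the compactness of $H$. Since $E$ is faithful and self-dual, every irreducible representation of $H$ occurs in some $E^{\otimes r}$. The map $X\mapsto X[-1,-2,\dots,-r]\one$ embeds $E^{\otimes r}$ in $\cS$. Thus every irreducible representation occurs in $\cS$, and $F(N)=0$ forces $N=0$. It follows that $F$ is faithful and that $N'\mapsto F(N')$ is injective. The last assertion also follows, because the weight spaces of $\cS$ are finite-dimensional.

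Let $W\subset F(N)$ be a submodule. Let $N'$ be the $T(E)$-submodule of $N$ generated by the vectors $(\sigma\otimes1)w$ with $\sigma\in\cS^*$ and $w\in W$. It is $H$-stable, and $W\subset F(N')$. Any $w'\in F(N')$ can be written, for large $s$, as a finite sum
\[
w'=\sum_i\xi_iw_i,\qquad w_i\in W\cap(\cS_{\leq s}\otimes N),\quad \xi_i\in\Hom(\cS_{\leq s},\cS)\otimes T(E).
\]
The vectors $w'$ and $w_i$ are invariant, so averaging gives $w'=\sum\Av(\xi_i)w_i$. This lies in $W$ by Lemma \ref{density}. Hence $W=F(N')$.

Finally, the graph of a homomorphism $F(N_1)\to F(N_2)$ is a submodule of $F(N_1\oplus N_2)$, say $F(N')$. The projection $N'\to N_1$ becomes an isomorphism under $F$, so it is an isomorphism. Therefore $N'$ is the graph of a morphism $N_1\to N_2$ which induces the given homomorphism.
\end{proof}

\subsection{Lowest weight modules}

\begin{defn}
A \emph{lowest weight module} is a module $W=\coprod_{m\in\N}W_{[\mu+m]}$ generated by its \emph{top} $W_{[\mu]}$. It is \emph{reduced} if every nonzero submodule meets the top nontrivially. It is of \emph{Fock type} if the top is a $\Pi$-module such that
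\begin{equation}\label{fock}
o(X[-\bbm]\one)w=(-1)^{|\bbm|-r}Xw
\end{equation}
for all $X\in\Pi\cap E^{\otimes r}$, $\bbm\in\Z_+^r$ and $w\in W_{[\mu]}$.
\end{defn}

Equation \eqref{fock} holds whenever the vertex operators are given by \eqref{Y}, since only $\bk=0$ contributes on the top. In particular, $V_U(l,f)$ is of Fock type, with top $\Pi f$.

Let $\Phi$ be a $\Pi$-module. The induced module $T(E)\otimes_\Pi\Phi$ is equivariant, and its space of invariants is $\Phi$. Its largest equivariant submodule without nonzero invariants is the \emph{radical}
\[
\{w:\Av(uw)=0\text{ for all }u\in T(E)\}.
\]
Define $N(\Phi)$ to be the quotient by the radical, and put
\[
L(\Phi)=F(N(\Phi)),\qquad r_\tau(\Phi)=\dim N(\Phi)_\tau .
\]
These dimensions are ranks of matrices. Put $\beta(u,v)=\Av(u\otimes v)\in\Pi$. Let $\beta_\tau$ be the matrix $(\beta(u,v))$, with $u$ running over a basis of $T(E)$ and $v$ over a basis of $T(E)_\tau$. Since $\Av(u(v\otimes\phi))=\beta(u,v)\phi$, the space $N(\Phi)_\tau$ is isomorphic to the image of $\beta_\tau$ on finitely supported $\Phi$-valued column vectors.

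\begin{thm}\label{lowest}
Let $M$ be any connected Riemannian manifold.
\begin{enumerate}
\item The functor $L$ is an equivalence from $\Pi$-modules to reduced lowest weight modules of Fock type. Its inverse takes the top.
\item Every lowest weight module of Fock type with top $\Phi$ has $L(\Phi)$ as its quotient by the largest submodule with zero top. In particular, $V_U(l,f)$ has the quotient $L(\Pi f)$.
\item $L(\Phi)$ is irreducible if and only if $\Phi$ is simple.
\item $L(\Phi)$ is grading-restricted if and only if all $r_\tau(\Phi)$ are finite. Its graded dimension is then
\begin{equation}\label{char}
q^\mu\sum_\tau\int_H\frac{\tr(h|N(\Phi)_\tau)}{\prod_{m\geq1}\det_E(1-q^mh)}\,dh .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The module $N(\Phi)$ is generated by its invariants, and each of its nonzero equivariant submodules has nonzero invariants. By Theorem \ref{embedding}, $L(\Phi)$ is a reduced lowest weight module. It is of Fock type with top $\Phi$.

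Let $W$ be another such module with top $\Phi$. Let $W'\subset W\oplus L(\Phi)$ be generated by the diagonal copy of $\Phi$. By Lemma \ref{span} and \eqref{fock}, the top of $W'$ is exactly this diagonal. The projection $W'\to W$ is onto. Its kernel is a submodule of $L(\Phi)$ with zero top, and so vanishes. The same argument applies to the other projection. Hence $W\cong L(\Phi)$.

A homomorphism of lowest weight modules is determined by its restriction to the top, which is $\Pi$-linear by \eqref{fock}. Conversely, a map of $\Pi$-modules induces a map of induced modules preserving the radicals. This proves (1). For (2), the sum of all submodules with zero top has zero top, and the quotient by it is reduced.

If $\Phi$ is simple, every nonzero submodule of $L(\Phi)$ contains $\Phi$ and hence is everything. On the other hand, by Lemma \ref{span}, a $\Pi$-submodule $\Phi'\subset\Phi$ generates a submodule with top $\Phi'$. This proves (3). Part (4) follows from Theorem \ref{embedding} and the character of $\cS$.
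\end{proof}

\subsection{Composition series}

The functor $L$ need not be exact: $L(\Phi)$ can have composition factors with zero weight-$\mu$ space. The next result says when this happens.

\begin{prop}\label{additive}
Let $0=\Phi_0\subset\cdots\subset\Phi_s=\Phi$ be a composition series of a $\Pi$-module. Suppose that every $L(\Phi_i/\Phi_{i-1})$ is grading-restricted. Then $L(\Phi)$ has a finite composition series whose factors all have nonzero weight-$\mu$ space if and only if
\[
r_\tau(\Phi)=\sum_{i=1}^sr_\tau(\Phi_i/\Phi_{i-1})\quad\text{for every }\tau.
\]
In that case the factors are the modules $L(\Phi_i/\Phi_{i-1})$.
\end{prop}

\begin{proof}
Put $N_i=T(E)\Phi_i\subset N(\Phi)$. Then $N_i^H=\Phi_i$, and $N_i/N_{i-1}$ is generated by its invariants $\Phi_i/\Phi_{i-1}$. So there is a surjection
\[
N_i/N_{i-1}\longrightarrow N(\Phi_i/\Phi_{i-1})
\]
whose kernel has no nonzero invariants. The stated equalities hold exactly when all these kernels vanish. If they vanish, the $F(N_i)$ form the required series. Conversely, if such a series exists, every nonzero subquotient of $L(\Phi)$ has nonzero weight-$\mu$ space. Applying $F$ to the kernels shows that they vanish.
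\end{proof}

\section{Classification over locally symmetric spaces}

Throughout this section $\nabla R=0$. Our convention is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$.

\subsection{The covariant derivative condition}

Let $I\subset T(E)$ be the span of the elements
\begin{equation}\label{ricci}
u\otimes(a\otimes b-b\otimes a)\otimes v+u\otimes R(a,b)v,\qquad a,b\in E,\quad u,v\in T(E),
\end{equation}
where $R(a,b)$ acts on $v$ as a derivation. It is an $H$-stable left ideal. A $\Pi$-module satisfies the \emph{covariant derivative condition} if $I^H$ acts on it by zero. This is the condition of \cite[Section 6.2]{Q1}, because the relations \eqref{ricci} are the images of equivariant maps and taking invariants is exact.

Let $\fk\subset\mathfrak{so}(E)$ be the span of the operators $R(a,b)$. It lies in the complexified Lie algebra of $H$. Cartan's construction makes $\fg=\fk\oplus E$ a Lie algebra, with $[a,b]=-R(a,b)$ and $[A,a]=Aa$ for $A\in\fk$. The group $H$ acts on $\fg$ by automorphisms. Put
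\[
\cM=U(\fg)/U(\fg)\fk,\qquad \cA=\psi(\Pi).
\]

\begin{prop}\label{algebra}
\begin{enumerate}
\item $T(E)/I\cong\cM$ and $\ker\psi=I^H$. Thus the $\Pi$-modules satisfying the covariant derivative condition are the modules for $\cA\cong\cM^H$.
\item $\cA$ is commutative and finitely generated. Each $\cM_\tau$ is a finitely generated right $\cA$-module.
\item For an $\cA$-module $\Phi$, the module $N(\Phi)$ is a quotient of $\cM\otimes_\cA\Phi$. It is a $\fg$-module on which $\fk$ acts by the differential of the action of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
In $\cM$, left multiplication by $\fk$ agrees with the adjoint action. Hence the natural map $T(E)\to\cM$ kills \eqref{ricci}. Modulo $I$, every tensor is a sum of symmetric tensors. By the Poincar\'e--Birkhoff--Witt theorem, the symmetric tensors map isomorphically onto $\cM$. This proves $T(E)/I\cong\cM$.

The Ricci identity and $\nabla R=0$ give $I^H\subset\ker\psi$. A nonzero invariant sum of symmetric tensors acts with nonzero principal symbol. So $\ker\psi=I^H$.

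The algebra $\cA$ is contained in $\mathbb D=\cM^{\fk}$. This is the algebra of invariant differential operators on the simply connected symmetric space on which $M$ is modelled, and it is commutative and finitely generated \cite[Chapter II]{He1}. The associated graded spaces of $\cA$ and $\cM_\tau$ are $S(E)^H$ and $S(E)_\tau$. So the finiteness statements in (2) follow from Hilbert's theorem on invariants.

For $v\in I$ we have $\beta(u,v)\in I^H$. Therefore the image of $I\otimes\Phi$ lies in the radical. The radical is stable under $E$ and $H$, hence under $\fg$. This proves (3).
\end{proof}

\subsection{Modules of class $\mathscr C$}

\begin{defn}[cf. {\cite[Section 6.3]{Q1}}]
A lowest weight module of Fock type is of \emph{class $\mathscr C$} if its top satisfies the covariant derivative condition and it has a finite composition series whose factors all have nonzero weight-$\mu$ space.
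\end{defn}

For a character $\chi$ of $\cA$, write $N(\chi)$, $L(\chi)$ and $r_\tau(\chi)$ for the objects attached to the one-dimensional module. By Proposition \ref{algebra}, $r_\tau(\chi)$ is finite. We now regard $\beta_\tau$ as a matrix over $\cA$, so that $r_\tau(\chi)$ is the rank of $\chi(\beta_\tau)$. Define
\[
J_\chi=\text{the ideal generated by the minors of size }r_\tau(\chi)+1\text{ of }\beta_\tau,\text{ for all }\tau .
\]
For a finite-dimensional $\cA$-module $\Phi$, let $\Phi_\chi$ be its generalized $\chi$-eigenspace.

\begin{thm}\label{main}
Let $M$ be locally symmetric.
\begin{enumerate}
\item The irreducible modules of Fock type satisfying the covariant derivative condition are exactly the $L(\chi)$. They are pairwise non-isomorphic and grading-restricted. Each is the irreducible quotient of $V_U(l,f)$ for a local joint eigenfunction $f$ of $\cA$.
\item The functor $L$ is an equivalence from the category of finite-dimensional $\cA$-modules $\Phi$ with
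\[
J_\chi\Phi_\chi=0\quad\text{for every }\chi
\]
to the category of modules of class $\mathscr C$.
\end{enumerate}
\end{thm}

\begin{proof}
Simple $\cA$-modules are one-dimensional by the Nullstellensatz. By Theorem \ref{lowest}, it remains for (1) to realize $\chi$ by a function. Since $\cA=\mathbb D^H$, averaging shows that $(\ker\chi)\mathbb D\neq\mathbb D$. Hence $\chi$ extends to a character of $\mathbb D$. Decompose the model space into Euclidean, noncompact and compact factors. Every character is realized on the Euclidean factor by an exponential, and on the noncompact factor by a spherical function \cite[Chapter IV]{He1}. On the compact factor it is realized, near the base point, by the analytic continuation of a spherical function of the noncompact dual. The product of these functions is the required $f$.

For (2), every nonzero submodule of a module of class $\mathscr C$ has nonzero top. Such a module is therefore reduced and equals $L(\Phi)$. Its top $\Phi$ is finite-dimensional by (1). As $L$ is additive, we may assume that $\Phi=\Phi_\chi$. Then the localization $\cA_\chi$ at $\ker\chi$ acts on $\Phi$. By Proposition \ref{additive}, $L(\Phi)$ is of class $\mathscr C$ exactly when
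\[
r_\tau(\Phi)=r_\tau(\chi)\dim\Phi\quad\text{for all }\tau .
\]

Fix $\tau$ and put $r=r_\tau(\chi)$. Choose an $r\times r$ submatrix $A$ of $\beta_\tau$ with $\chi(\det A)\neq0$. Row and column operations over $\cA_\chi$ give
\[
\beta_\tau=\begin{pmatrix}A&B\\ B'&D\end{pmatrix}\sim\begin{pmatrix}A&0\\0&C\end{pmatrix},\qquad C=D-B'A^{-1}B .
\]
These operations preserve the ideal of minors of size $r+1$. That ideal is thus generated over $\cA_\chi$ by the entries of $C$. Moreover, $r_\tau(\Phi)$ equals $r\dim\Phi$ plus the rank of $C$ on $\Phi$-valued columns. So $r_\tau(\Phi)=r\dim\Phi$ if and only if the minors annihilate $\Phi$.
\end{proof}

\subsection{Generic and special characters}

Assume now that $M$ has no flat local factor and that $H$ is connected. Then $\fg$ is semisimple, and $(\fg,\fk)$ is the complexification of a symmetric pair of noncompact type. Let $\fa\subset E$ be the complexification of a Cartan subspace of that pair, and let $H'$ be its centralizer in $H$. The algebra $\cA$ is a polynomial ring in $\dim\fa$ variables. Its characters are the Harish-Chandra characters $\chi_\nu$, with $\nu\in\fa^*$ taken modulo the Weyl group.

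Call $\chi_\nu$ \emph{special} if some indivisible restricted root $\alpha$ satisfies
\[
\frac{(\nu,\alpha)}{(\alpha,\alpha)}\in\left(\tfrac12m_\alpha+1+2\N\right)\cup\left(\tfrac12m_\alpha+m_{2\alpha}+2\N\right),
\]
where $m_\alpha$ and $m_{2\alpha}$ are the root multiplicities. Otherwise call it \emph{generic}. The spherical principal series $I_\nu$ is a $(\fg,H)$-module realized on the $H$-finite functions on $H/H'$, and $\cA$ acts on its invariants by $\chi_\nu$. Kostant's theorem states that $I_\nu$ is irreducible if and only if $\chi_\nu$ is generic; see \cite{K} and \cite[Chapter VI]{He2}.

\begin{cor}\label{higher}
Under these assumptions the following hold.
\begin{enumerate}
\item $J_\chi=0$ if and only if $\chi$ is generic. In that case $L(\chi)\cong\cS^{H'}$ as a graded space, with weights shifted by $\mu$. The modules of class $\mathscr C$ with all factors $L(\chi)$ are then equivalent to the finite-dimensional modules for $\C[[x_1,\dots,x_{\dim\fa}]]$.
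\item A module of class $\mathscr C$ is completely reducible if $N(\chi)$ is finite-dimensional for each of its factors $L(\chi)$. This applies when $M$ is a compact simply connected symmetric space and the factors are generated by global joint eigenfunctions.
\end{enumerate}
\end{cor}

\begin{proof}
The submodule of $I_\nu$ generated by the invariants maps onto $N(\chi_\nu)$. Hence $r_\tau(\chi_\nu)\leq\dim(I_\nu)_\tau$, and the right side is independent of $\nu$. Equality holds for all $\tau$ exactly when $I_\nu$ is irreducible. For generic $\chi$, every $r_\tau(\chi)$ is thus the maximal rank of $\beta_\tau$. The larger minors then vanish at every character, so $J_\chi=0$. For special $\chi$, some rank is smaller than the maximal one, so $J_\chi\neq0$. The rest of (1) follows from Theorem \ref{main} and Frobenius reciprocity.

In (2), write the module as $L(\Phi)$. Then $N(\Phi)$ is finite-dimensional by Proposition \ref{additive}. It is completely reducible by Weyl's theorem, and so is $L(\Phi)$ by Theorem \ref{embedding}. A global joint eigenfunction on a compact symmetric space lifts to a function on the group whose translates span a finite-dimensional space. Under the right action it generates a finite-dimensional equivariant module, which maps onto $N(\chi)$.
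\end{proof}

\section{Space forms and other spaces of rank one}

Let $M$ be locally isometric to a projective or hyperbolic space over $\R$, $\C$, $\mathbb H$ or $\mathbb O$. Let $d\in\{1,2,4,8\}$ be the real dimension of the division algebra, with $n\geq2d$. Define $K\neq0$ to be the sectional curvature if $d=1$. If $d>1$, define it so that the sectional curvatures range between $K$ and $4K$. We allow $H$ to be disconnected, and write $H^\circ$ for its identity component.

Put $\rho=(n+d-2)/2$. The \emph{special eigenvalues} are the pairwise distinct numbers
\begin{equation}\label{special}
\lambda_j=\begin{cases}Kj(j+n-1),& j\in\N,\quad\text{if }d=1,\\[2pt]
4Kj(j+\rho),& j\in\Z,\ j\geq1-d/2,\quad\text{if }d>1.\end{cases}
\end{equation}
All other complex numbers are \emph{generic}.

\subsection{Zero-mode actions}

The group $H^\circ$ is transitive on the unit sphere. Therefore $S(E)^H=S(E)^{H^\circ}=\C[\theta]$, and
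\[
\cA=\cM^{H^\circ}=\C[\Delta].
\]
In particular, averaging over $H$ and over $H^\circ$ agree on $\cM$. We label a character of $\cA$ by the value $\lambda$ of $-\Delta$.

Let $\cH=\bigoplus_k\cH_k$ be the space of trace-free symmetric tensors. It is identified with the polynomial functions on the unit sphere, and it is multiplicity-free under $H^\circ$ \cite{K}. In this section $\tau$ runs over the irreducible $H^\circ$-summands of $\cH$. By Schur's lemma there are polynomials $P_\tau$ such that
\[
\psi(\beta(u,v))=(u,v)P_\tau(-\Delta),\qquad u\in\cH,\ v\in\tau .
\]
Summands that are conjugate under $H$ have the same polynomial.

\begin{lemma}\label{diagonal}
For $u\in T(E)$ and $v\in\tau$, the operator $\psi(\beta(u,v))$ is divisible by $P_\tau(-\Delta)$. For every $\C[\Delta]$-module $\Phi$,
\[
N(\Phi)\cong\bigoplus_\tau\tau\otimes P_\tau(-\Delta)\Phi,
\]
compatibly with the action of $H$.
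\end{lemma}

\begin{proof}
From $S(E)=\cH\otimes\C[\theta]$ and the Poincar\'e--Birkhoff--Witt theorem we get
\[
\cM\otimes_\cA\Phi=\cH\otimes\Phi,\qquad U(\fg)=\fk U(\fg)+\sum_j\theta^j\cH .
\]
Averaging kills the image of $\fk$ and commutes with $\theta$. This proves the divisibility. It also shows that membership in the radical can be tested with $u\in\cH$ alone. The radical is therefore $\bigoplus_\tau\tau\otimes\ker(P_\tau(-\Delta)|_\Phi)$.
\end{proof}

For $d>1$ we use the following result of Kostant and Johnson--Wallach \cite{K,JW,J}; see also \cite[Chapter III, \S11]{He2}. The summands $\tau$ are labelled by all pairs of integers $s\geq t\geq0$. For $d=2$, a pair with $s>t$ labels two mutually dual summands. Normalize $K=-1$, so that $I_\nu$ has eigenvalue $\lambda=\rho^2-\nu^2$. Then $v\in\tau$ sends the constant function in $I_\nu$ to the function $v$ on the sphere, multiplied by a fixed nonzero multiple of
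\[
Q_{s,t}(\nu)=\prod_{i=0}^{s-1}\left(\frac{\rho+\nu}2+i\right)\prod_{i=1-d/2}^{t-d/2}\left(\frac{\rho+\nu}2+i\right).
\]

\begin{prop}\label{polys}
Up to nonzero constant factors,
\[
P_\tau(\lambda)=\begin{cases}\displaystyle\prod_{i=0}^{k-1}(\lambda-\lambda_i),& d=1,\ \tau\subset\cH_k,\\[10pt]
\displaystyle\prod_{i=0}^{s-1}(\lambda-\lambda_i)\prod_{i=1-d/2}^{t-d/2}(\lambda-\lambda_i),& d>1,\ \tau\text{ labelled by }(s,t).\end{cases}
\]
\end{prop}

\begin{proof}
The automorphism $a\mapsto ca$ of $T(E)$ carries the relations \eqref{ricci} for $R$ to those for $R/c^2$. It therefore suffices to treat one value of $K$.

Let $d=1$ and $K=1$. Then $\psi\circ\beta$ is $O(n)$-invariant, so $P_\tau$ depends only on $k$. If $v_\alpha$ is a real orthonormal basis of $\cH_k$, the symbol of $\psi(\sum v_\alpha\otimes v_\alpha)$ is $\sum(v_\alpha,\xi^{\otimes k})^2\neq0$. Hence $P_\tau$ has degree $k$.

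Let $f$ be the restriction to $S^n$ of a homogeneous harmonic polynomial of degree $i<k$. For $x\in S^n$ and a tangent vector $z$,
\[
\nabla^kf(z,\dots,z)=\frac{d^k}{dy^k}\Big|_{y=0}f(\exp_x(yz)).
\]
Both sides are holomorphic in $z$. For complex $z$ with $(z,z)=0$ we have $\exp_x(yz)=x+yz$, so the derivative vanishes. The tensors $z^{\otimes k}$ with $(z,z)=0$ span $\cH_k$. Thus the trace-free symmetric part of $\nabla^kf$ vanishes identically, and so do its covariant derivatives. This gives the $k$ distinct roots $\lambda_0,\dots,\lambda_{k-1}$ of $P_\tau$.

Let $d>1$ and $K=-1$. Integration over the sphere is an invariant pairing of $I_{-\nu}$ with $I_\nu$. Moving the factor $u$ across this pairing shows that $P_\tau(\rho^2-\nu^2)$ is a nonzero multiple of $Q_{s,t}(\nu)Q_{s,t}(-\nu)$. It remains to note that
\[
4\left(\frac{\rho+\nu}2+i\right)\left(\frac{\rho-\nu}2+i\right)=\lambda-\lambda_i.\qedhere
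\]
\end{proof}

\begin{cor}\label{tracefree}
Let $d=1$. Suppose that $X\in\Pi\cap E^{\otimes(r+k)}$ and that all contractions among its last $k$ factors vanish. Then $\psi(X)$ is divisible by
\[
\prod_{j=0}^{k-1}\big(\Delta+Kj(j+n-1)\big).
\]
If $r=k$, it is a scalar multiple of this product.
\end{cor}

\begin{proof}
Let $v\in E^{\otimes k}$ be trace-free, and let $v'\in\cH_k$ be its symmetrization. The image of $v-v'$ in $\cM$ has degree less than $k$ and depends $O(n)$-equivariantly on $v$. By the first fundamental theorem of invariant theory, every equivariant map lowering the degree is a sum of maps that each involve a contraction. So this image is zero. Now apply Lemma \ref{diagonal} and Proposition \ref{polys}. For $r=k$, compare orders.
\end{proof}

\begin{rema}
The conjecture in \cite[Section 6]{Q2} predicts these roots for certain combinations of contractions, defined by a linear system on graphs. Corollary \ref{tracefree} gives the factorization for trace-free tensors. We do not treat the graph formulation, since the classification below does not need it.
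\end{rema}

\subsection{The classification}

Put $L(\lambda,s)=L\big(\C[\Delta]/(\Delta+\lambda)^s\big)$ for $s\geq1$, and $L(\lambda)=L(\lambda,1)$.

\begin{thm}\label{rankone}
Let $M$ be locally symmetric of rank one and not flat.
\begin{enumerate}
\item Every $\lambda\in\C$ is the eigenvalue of a local eigenfunction $f$. For any such $f$, the irreducible quotient of $V_U(l,f)$ is
\[
L(\lambda)\cong\Big(\cS\otimes\bigoplus_{P_\tau(\lambda)\neq0}\tau\Big)^H .
\]
For generic $\lambda$, this is isomorphic as a graded space to $\cS^{H'}$ shifted by $\mu$, where $H'$ is the stabilizer of a unit vector. For $d=1$ and $\lambda=\lambda_j$, it is $(\cS\otimes\bigoplus_{k\leq j}\cH_k)^H$.
\item The indecomposable modules of class $\mathscr C$ are exactly the $L(\lambda,s)$ with $\lambda$ generic and $s\geq1$, and the $L(\lambda)$ with $\lambda$ special. Every module of class $\mathscr C$ is a direct sum of these, uniquely up to order and isomorphism.
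\item All modules of class $\mathscr C$ with every factor isomorphic to $L(\lambda)$ are completely reducible if and only if $\lambda$ is one of the numbers \eqref{special}.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorems \ref{lowest} and \ref{main}, Lemma \ref{diagonal} and Proposition \ref{polys}. For generic $\lambda$ we have $N(\lambda)\cong\cH$, and Frobenius reciprocity applies.

Let $\Phi$ be finite-dimensional, with $\lambda$ the only eigenvalue of $-\Delta$. If $P_\tau(\lambda)\ne0$, then $P_\tau(-\Delta)$ is invertible on $\Phi$. So by Proposition \ref{additive} and Lemma \ref{diagonal}, $L(\Phi)$ is of class $\mathscr C$ exactly when $P_\tau(-\Delta)\Phi=0$ for every $\tau$ with $P_\tau(\lambda)=0$. For generic $\lambda$ this is no condition.

For $\lambda=\lambda_j$, some $P_\tau$ has a simple zero at $\lambda$. Indeed, take $\tau\subset\cH_{j+1}$ if $d=1$; take $(s,t)=(j+1,0)$ if $d>1$ and $j\geq0$; and take $s=t=j+d/2$ if $j<0$. The condition is therefore $(\Delta+\lambda)\Phi=0$. Parts (2) and (3) now follow from Theorem \ref{main} and the Jordan canonical form.
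\end{proof}

\begin{rema}
There is one special eigenvalue with $j<0$ in the quaternionic case, and there are three in the octonionic case. For these, all summands labelled $(s,0)$ occur in $N(\lambda_j)$, so it is infinite-dimensional. Thus complete reducibility can hold where Weyl's theorem does not apply.
\end{rema}

\begin{exam}
Let $n=2$ and $H=SO(2)$. Then Theorem \ref{rankone} recovers the classification in \cite{Q1}. It also simplifies the graded dimension, as asked in \cite[Section 5.3]{Q1}. Put $(q)_\infty=\prod_{m\geq1}(1-q^m)$. For generic $\lambda$, the group $H'$ is trivial and the graded dimension is $q^\mu(q)_\infty^{-2}$.

By the crank identity \cite{G}, the coefficient of $z^k$ in $\prod_{m\geq1}(1-zq^m)^{-1}(1-z^{-1}q^m)^{-1}$ is
\[
(q)_\infty^{-2}\sum_{i\geq1}(-1)^{i-1}q^{i(i-1)/2+i|k|}(1-q^i).
\]
Summing over $|k|\leq j$ gives the graded dimension of $L(Kj(j+1))$:
\[
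\frac{q^\mu}{(q)_\infty^2}\Big(1+2\sum_{i\geq1}(-1)^iq^{i(i+1)/2+ij}\Big).
\]
\end{exam}

\section{Sharpness of the hypotheses}

\subsection{Scalar actions characterize rank one}

For a tangent vector $\xi$, the Szab\'o operator is the symmetric operator
\[
S_\xi a=(\nabla_\xi R)(a,\xi)\xi .
\]
Szab\'o's theorem \cite{S} (see also \cite{GS}) states that $\nabla R=0$ if, at each point, the eigenvalues of $S_\xi$ are independent of the unit vector $\xi$.

\begin{thm}\label{converse}
For a connected Riemannian manifold $M$ of dimension $n\geq2$, the following are equivalent.
\begin{enumerate}
\item $\Pi f=\C f$ for every local eigenfunction $f$ of $\Delta$.
\item $\psi(\Pi)=\C[\Delta]$.
\item $\nabla R=0$, and $H$ is transitive on the unit sphere.
\end{enumerate}
If $M$ is not flat, they hold exactly when $M$ is locally symmetric of rank one.
\end{thm}

\begin{proof}
Under (3), the associated graded algebra of $\cA$ is $S(E)^H=\C[\theta]$, which gives (2). Clearly (2) implies (1). Assume (1).

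\emph{Step 1: the principal symbol of every $P\in\psi(\Pi)$ is constant on each unit sphere.} Decompose the symbol into harmonic parts and use induction on the order. This gives a finite expansion
\[
P=\sum_{j,k}T_{jk}\cdot\nabla^k\Delta^j ,
\]
where the $T_{jk}$ are trace-free symmetric tensor fields.

Fix $x\in M$ and $\lambda\in\C$. We claim that the trace-free symmetric parts of finitely many derivatives $\nabla^kf(x)$, $k\geq0$, can be prescribed freely among local eigenfunctions of eigenvalue $\lambda$. To see this, dilate the normal coordinate ball of radius $\varepsilon$ to the unit ball. As $\varepsilon\to0$, the operator $\varepsilon^2(\Delta+\lambda)$ converges smoothly to the Euclidean Laplacian. For small $\varepsilon$ its Dirichlet problem is uniquely solvable. By elliptic estimates, the solution with the boundary values of a harmonic polynomial converges smoothly to that polynomial. Surjectivity is an open condition, so the claim follows.

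By (1), $f(x)=0$ implies $Pf(x)=0$. Hence $\sum_j(-\lambda)^jT_{jk}(x)=0$ for all $k\geq1$ and all $\lambda$. So $P=\sum_jT_{j0}\Delta^j$, which proves Step 1.

Every element of $S^r(E)^H$ is the symbol of an operator in $\psi(\Pi)$. Invariant polynomials separate the orbits of a compact group. Therefore $H$ is transitive on the unit sphere.

\emph{Step 2: $\tr S_\xi^k$ is the symbol of degree $3k$ of an operator in $\psi(\Pi)$ of order at most $3k$.} We work on the orthonormal frame bundle, regarding tensors as equivariant functions. Let $B(a)$ be the standard horizontal vector fields and $A^*$ the fundamental vertical ones. We have \cite[Chapter III]{KN}
\[
[A^*,B(a)]=B(Aa),\qquad[B(a),B(b)]=-R(a,b)^*,
\]
and $B(a_1)\cdots B(a_r)f=\nabla^rf(a_1,\dots,a_r)$. It follows that
\begin{align*}
[[B(a),B(b)],B(c)]&=-B(R(a,b)c)+((\nabla_cR)(a,b))^*,\\
[[[B(a),B(b)],B(c)],B(e)]&=B\big((\nabla_eR)(a,b)c+(\nabla_cR)(a,b)e\big)+\text{a vertical field}.
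\end{align*}
Using commutators in $T(E)$, define
\[
Z_{ij}=\sum_{s,t}e_s\otimes e_t\otimes[[[e_i,e_s],e_j],e_t],\qquad
X_k=\sum_{i_1,\dots,i_k}Z_{i_1i_2}\otimes Z_{i_2i_3}\otimes\cdots\otimes Z_{i_ki_1}.
\]
The tensor $X_k$ is $O(n)$-invariant, so it lies in $\Pi$.

In a product of vector fields applied to $f$, a horizontal field raises the number of derivatives of $f$ by at most one, and a vertical field does not raise it. So $\psi(X_k)$ has order at most $3k$. In its symbol of degree $3k$, each $Z_{ij}$ contributes
\[
\big((\nabla_\xi R)(e_i,\xi)e_j,\xi\big)+\big((\nabla_{e_j}R)(e_i,\xi)\xi,\xi\big)=-(S_\xi e_i,e_j).
\]
This symbol is therefore $(-1)^k\tr S_\xi^k$, which proves Step 2.

By Steps 1 and 2, all $\tr S_\xi^k$ are constant on each unit sphere. Szab\'o's theorem gives $\nabla R=0$, proving (3).

Finally, suppose that (3) holds and $M$ is not flat. The tangent space of the flat factor is $H$-invariant, hence zero. Then $H^\circ$ is the connected isotropy group of the model space, and it is transitive on the sphere. This is equivalent to rank one. The converse was noted in Section 5.
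\end{proof}

\subsection{The Fock type condition}

One might hope to replace \eqref{fock} by its special case $\bbm=(1,\dots,1)$, which already defines the action of $\Pi$ on the top. Complete reducibility then fails.

\begin{prop}\label{counter}
For every character $\chi$ of $\Pi$, there is a non-split extension of $L(\chi)$ by itself. It is a lowest weight module, and $o(X[-1,\dots,-1]\one)$ acts on its top by the scalar $\chi(X)$ for every homogeneous $X\in\Pi$.
\end{prop}

\begin{proof}
Let $\epsilon^2=0$. On $\cS\otimes N(\chi)\otimes\C[\epsilon]$, put
\[
\tilde a(x)=a(x)+\epsilon\left(a(1)x^{-2}-\tfrac12a(2)x^{-3}\right),\qquad g(x,y)=(x-y)x^{-3}.
\]
The contraction of $\tilde a(x)$ with $\tilde b(y)$ is $l(a,b)((x-y)^{-2}+\epsilon g(x,y))$. Replace the normal-ordered product of $a_1(x_1),\dots,a_r(x_r)$ by
\begin{equation}\label{deformed}
\nord\prod_i\tilde a_i(x_i)\nord+\epsilon l\sum_{i<j}(a_i,a_j)g(x_i,x_j)\,\nord\prod_{k\neq i,j}\tilde a_k(x_k)\nord .
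\end{equation}
Define the vertex operator of $a_1(-m_1)\cdots a_r(-m_r)\one$ by applying $\prod\partial_{x_i}^{m_i-1}/(m_i-1)!$ to \eqref{deformed} and setting all $x_i=x$.

The expressions \eqref{deformed} satisfy \eqref{wick} with the original contraction. Indeed, expand both sides in normal-ordered products of the fields $\tilde a$. Each side becomes a sum over partial matchings of all the fields. A pair within one group has weight $\epsilon l(a,b)g$, and a pair across the groups has weight $l(a,b)((x-y)^{-2}+\epsilon g)$.

Weak associativity follows from \eqref{wick} as in the undeformed case. The factor $g$ increases the required pole order by an amount depending only on the first vertex operator. The grading axiom holds because $g$ is homogeneous of degree $-2$. The identity and derivative properties are immediate. Taking $H$-invariants gives a $V$-module structure on $L(\chi)\otimes\C[\epsilon]$. It is an extension of $L(\chi)$ by itself, and it is generated by its top.

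Since $g(x,x)=0$, the operator $o(X[-1,\dots,-1]\one)$ acts on the top by $\chi(X)$. However, $\partial_yg(1,1)=-1$, so
\[
o(\theta[-1,-2]\one)=-\chi(\theta)-\epsilon ln
\]
on the top. This operator is not a scalar, so the extension does not split.
\end{proof}

\begin{rema}\label{noD}
The definition in \cite{Q1} also lists an operator $D_W$ of weight one with $[D_W,Y_W(v,x)]=\frac d{dx}Y_W(v,x)$. The irreducible eigenfunction modules generally have no such operator, which is why we omit it.

Suppose that $L(\chi)$, with top $\C f$, has one. Write $D_Wf=\sum_ie_i(-1)\phi(e_i)$ with $\phi\colon E\to N(\chi)$ linear. Let $X=\sum a_1\otimes\cdots\otimes a_r\in\Pi$. Apply the commutator formula for $X[-\bbm]\one$ to $f$ and project to the top. Comparing coefficients of $m_c$ gives
\[
Xf=l\sum a_1\cdots\widehat{a_c}\cdots a_r\,\phi(a_c)\qquad\text{for every }c.
\]
So $Xf$ is unchanged when the factors of $X$ are permuted. On a space form, however, $\theta\otimes\theta$ acts by $\lambda^2$, while $\sum e_i\otimes e_j\otimes e_i\otimes e_j$ acts by $\lambda^2-(n-1)K\lambda$. Thus $D_W$ cannot exist when $K\lambda\neq0$.
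\end{rema}

\end{document}
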